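\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\Sym}{{\mathfrak S}}
\newcommand{\Bl}{{\mathsf B}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\inp}{\operatorname{in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Classification of smooth Schubert varieties]
{Classification of smooth Schubert varieties in partial flag manifolds: cohomological rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Develin, Martin and Reiner showed that Ding's partition varieties, a special family of smooth Schubert varieties in type A partial flag manifolds, are distinguished by their integral cohomology rings.

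We classify all smooth Schubert varieties in all type A partial flag manifolds up to diffeomorphism. A complete invariant is a collection of labeled oriented paths, and it can be recovered from the integral cohomology ring. Moreover, every graded isomorphism between two such rings is induced by a diffeomorphism. The same holds for a larger class of iterated flag bundles, indexed by forests. The main step is to discard the relations of highest degree and to study the resulting configurations of roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when two smooth Schubert varieties in partial flag manifolds of type $A$ are diffeomorphic, and shows that their integral cohomology rings already contain the answer.

The question goes back to Develin, Martin and Reiner \cite{DMR}. They studied Ding's varieties \cite{Ding}, which consist of the flags $V_1\subset\dots\subset V_n$ with $\dim V_i=i$ and $V_i\subset\Cc^{\lambda_i}$, and proved that two of these are isomorphic as soon as their integral cohomology rings are. Richmond and Slofstra \cite{RS} later classified the Schubert varieties in complete flag varieties up to isomorphism, using the cohomology ring together with its Schubert basis; see \cite{Chen,RTX} for some partial flag varieties. They asked whether the ring alone determines a smooth Schubert variety up to diffeomorphism. This property is called \emph{cohomological rigidity}. In its strong form, it requires every graded ring isomorphism to come from a diffeomorphism.

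Other known cases are mostly toric or homogeneous. Rigidity holds for toric Schubert varieties in simply laced complete flag varieties \cite{LMP}. It holds in the strong form for Bott manifolds \cite{CHJ} and for toric manifolds of Picard number two \cite{CP}, although it fails for toric manifolds in general \cite{FGIL}. Mandal \cite{Mandal} recently proved rigidity for the partial flag manifolds themselves. We prove the strong form for every smooth Schubert variety of type $A$, with no restriction on the flag manifold.

Fix $0=d_0<d_1<\dots<d_m=N$, and let $\Fl(d_1,\dots,d_{m-1};N)$ be the manifold of flags $V_{d_0}\subset\dots\subset V_{d_m}=\Cc^N$, where subscripts denote dimensions. By work of Ryan and Wolper, as formulated by Gasharov and Reiner \cite{GR,Ryan,Wolper}, its smooth Schubert varieties are those defined by \emph{non-crossing inclusions}. After redundant inclusions are discarded, these are exactly the varieties
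\begin{equation}\label{schubert}
X=\{\text{flags}:\ V_{b_j}\subset\Cc^{c_j}\text{ or }\Cc^{c_j}\subset V_{b_j},\text{ for each }0\le j\le k\},
\end{equation}
where $0=b_0\le\dots\le b_k=N$ and $0=c_0\le\dots\le c_k=N$, and each $b_j$ is one of the $d_i$. For Ding's varieties all inclusions point the same way, and all steps of the flag but the last have size one. In general the ring cannot determine the variety up to isomorphism: $\Fl(1,2;4)$ and $\Fl(1,3;4)$ are not isomorphic, but both are diffeomorphic to $U(4)/(U(1)\times U(1)\times U(2))$. We need an invariant that forgets the order of certain steps of the flag.

A \emph{network} $\Gamma$ is a finite forest of \emph{nodes} joined by oriented \emph{arrows}, together with some \emph{leaves}, which are half-edges pointing out of nodes. An \emph{edge} is an arrow or a leaf. Each edge $e$ carries a positive integer $r_e$, its \emph{rank}. Write $\inp(v)$ and $\out(v)$ for the sets of inputs and outputs of a node $v$. The \emph{rank} and the \emph{supply} of $v$ are
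$$
n_v=\sum_{e\in\out(v)}r_e,\qquad a_v=n_v-\sum_{e\in\inp(v)}r_e,
$$
and we require $a_v\ge0$. A \emph{source} is a node with no inputs. Call $\Gamma$ \emph{reduced} if every node $v$ has at least two outputs and has no input of rank $n_v$. Any network becomes reduced after repeated use of two moves:
\begin{enumerate}
\item[(R1)] contract an arrow whose rank equals the rank of its tail or of its head;
\item[(R2)] delete a node that has no outgoing arrows and at most one leaf, together with that leaf, so that its inputs become leaves.
\end{enumerate}

To the variety \eqref{schubert} we attach a network with nodes $1,\dots,k$. Node $j$ has a leaf of rank $d_i-d_{i-1}$ for each $i$ with $b_{j-1}<d_i\le b_j$. If $c_j\ne b_j$, an arrow of rank $|c_j-b_j|$ joins $j$ and $j+1$. It points to $j+1$ if $c_j>b_j$, and to $j$ otherwise. Let $\Gamma(X)$ be any reduction of this network.

\begin{thm}\label{main}
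Let $X$ and $X'$ be smooth Schubert varieties in two partial flag manifolds of type $A$. The following are equivalent:
\begin{enumerate}
\item[(i)] The reduced networks $\Gamma(X)$ and $\Gamma(X')$ are isomorphic.
\item[(ii)] $X$ and $X'$ are diffeomorphic.
\item[(iii)] $X$ and $X'$ are homotopy equivalent.
\item[(iv)] $H^*(X;\Zz)$ and $H^*(X';\Zz)$ are isomorphic as graded rings.
\end{enumerate}
Moreover, every graded ring isomorphism $H^*(X;\Zz)\to H^*(X';\Zz)$ is induced by a diffeomorphism.
\end{thm}

In particular, $\Gamma(X)$ does not depend on the choices made. Every reduced network whose components are paths occurs: list the nodes along the paths, and let $b_j$ and $c_j$ be the total leaf rank and the total supply of the first $j$ nodes. Thus the theorem lists the diffeomorphism types without repetition.

For example, the varieties $\{V_2\subset\Cc^5\}\subset\Fl(2,4;8)$ and $\{V_3\subset\Cc^5\}\subset\Fl(3,5;9)$ are both $\Gr(2,6)$-bundles over $\Gr(2,5)$. Writing each node as the list of its leaf ranks, their networks are
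$$
\{2\}\xrightarrow{\ 3\ }\{2,4\}\qquad\text{and}\qquad\{3\}\xrightarrow{\ 2\ }\{2,4\},
$$
so they are not homotopy equivalent. For a Ding variety, each indecomposable component of $\lambda$ in the sense of \cite{DMR} gives one directed path. The supplies along this path are the successive differences of the distinct parts, and the leaves record their multiplicities. So Theorem~\ref{main} contains the main theorem of \cite{DMR}.

Our proof applies to all reduced networks, and describes all the ring isomorphisms explicitly (Theorem~\ref{standard}). For a network with one node, this is the integral form of the description of cohomology automorphisms of flag manifolds conjectured in \cite{HH}. The main difficulty is that an abstract ring isomorphism has no evident reason to respect any fibration.

In Section~\ref{review} we attach a manifold to each network and present its cohomology. Section~\ref{families} constructs the isomorphisms that come from diffeomorphisms. Sections~\ref{GB} and~\ref{general} study the ring obtained by omitting the relations of highest degree, first for the complete flag manifold and then in general. Section~\ref{indec} classifies the isomorphisms that respect no fibration, and Section~\ref{dec} treats the others by induction.

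Two ideas in Sections~\ref{GB} and~\ref{general} are borrowed. Evaluating classes at permutations of the roots of unity comes from \cite[\S4]{DMR}. Lifting a ring map past the top relation, and then using complex conjugation to constrain it, was done for endomorphisms of the cohomology of Grassmannians by Lin \cite{Lin}.

Integer coefficients are essential. The theorem fails if any one prime is inverted; see Remark~\ref{primes}.

\section{Review of $X_\Gamma$ and the presentation of $H^*(X_\Gamma;\Zz)$}\label{review}

Given a network $\Gamma$, form the Hermitian space $\bigoplus_v\Cc^{a_v}$, and let $P_v$ be the orthogonal projection onto the summand $\Cc^{a_v}$. Let $X_\Gamma$ be the set of families of orthogonal projections $P_e$ of rank $r_e$, one for each edge, such that
\begin{equation}\label{node}
\sum_{e\in\out(v)}P_e=P_v+\sum_{e\in\inp(v)}P_e\qquad\text{for every node }v.
\end{equation}
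Let $E_e$ be the image of $P_e$, viewed as a vector bundle on $X_\Gamma$.

Take the nodes in a \emph{topological order}, that is, with the tail of each arrow before its head. Since $\Gamma$ is a forest, distinct inputs of $v$ draw on disjoint sets of supplies. By induction, the right side of \eqref{node} is therefore the projection onto $\Cc^{a_v}\oplus\bigoplus_{e\in\inp(v)}E_e$, and \eqref{node} says that the outputs decompose this space orthogonally. Hence $X_\Gamma$ is an iterated bundle of partial flag manifolds. Ordering the outputs of each node identifies it with a tower of algebraic flag bundles, so it is diffeomorphic to a smooth projective variety.

\begin{prop}\label{model}
The Schubert variety \eqref{schubert} is diffeomorphic to $X_{\Gamma(X)}$.
\end{prop}

\begin{proof}
The moves (R1) and (R2) only forget a projection that is determined by the others, so we may use the unreduced network. Identify the supply of node $j$ with the orthogonal complement of $\Cc^{c_{j-1}}$ in $\Cc^{c_j}$, and write $P_W$ for the projection onto a subspace $W$. Given a flag in $X$, assign the projections $P_{V_{d_i}}-P_{V_{d_{i-1}}}$ to the leaves and $\pm(P_{\Cc^{c_j}}-P_{V_{b_j}})$ to the arrows. Then \eqref{node} holds by telescoping.

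Conversely, summing \eqref{node} over all nodes shows that the leaves decompose $\Cc^N$ orthogonally, and so define a flag. Summing over the first $j$ nodes shows that $P_{\Cc^{c_j}}-P_{V_{b_j}}$ is a projection up to sign. So one of these two subspaces contains the other.
\end{proof}

From now on all networks are reduced, all isomorphisms are graded, and cohomological degrees are halved. Put
$$
f_e(t)=t^{r_e}-c_1(E_e)t^{r_e-1}+c_2(E_e)t^{r_e-2}-\cdots,\qquad x_e=c_1(E_e).
$$
Applying the usual presentation of the cohomology of a flag bundle at each node gives the following (compare \cite{GR}).

\begin{prop}\label{presentation}
The ring $R^\Gamma:=H^*(X_\Gamma;\Zz)$ is generated by the coefficients of the polynomials $f_e$, subject only to the relations
\begin{equation}\label{relations}
\prod_{e\in\out(v)}f_e(t)=t^{a_v}\prod_{e\in\inp(v)}f_e(t)\qquad\text{for every node }v.
\end{equation}
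It is a free abelian group. Its Poincar\'e polynomial is the product over $v$ of the Gaussian multinomial coefficients with top entry $n_v$ and bottom entries $(r_e)_{e\in\out(v)}$.
\end{prop}

The ring $R^\Gamma$ is the tensor product of the rings $R^K$ of the connected components $K$ of $\Gamma$. The \emph{side} of an arrow $e$ consists of $e$ and everything still connected to its head when $e$ is cut. The side of a leaf is the leaf itself. By \eqref{relations}, $x_e$ is the sum of the $x_p$ over the leaves $p$ on the side of $e$, and
\begin{equation}\label{coordinates}
R^K_1=\Zz^{\{\text{leaves of }K\}}/\Zz(1,\dots,1).
\end{equation}
We refer to this description as \emph{leaf coordinates}. Every side contains a leaf. Every component has at least two leaves, and it has exactly two only when it is a single node whose manifold is a Grassmannian.

We next describe some fibrations of $X_\Gamma$. Choose a set $U$ of nodes that contains the tail of every arrow whose head it contains. Partition the outputs of each node of $U$ into at least two blocks, so that each arrow between nodes of $U$ is a block by itself. Merging each block into one edge gives a reduced network $\Delta$ with node set $U$, which we call a \emph{base} of $\Gamma$. If all blocks are singletons, we denote it by $\Gamma|_U$.

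The projection $X_\Gamma\to X_\Delta$ is an iterated flag bundle. Its fiber is $X_{\Gamma/\Delta}$, where the reduced network $\Gamma/\Delta$ consists of the nodes outside $U$ with their outputs, and one source for each block of size at least two, with that block as its outputs. Consequently $R^\Gamma$ is a free module over its subring $R^\Delta$, with a homogeneous basis containing $1$, and
$$
R^\Gamma/R^\Delta_+R^\Gamma=R^{\Gamma/\Delta}.
$$
A base of $\Gamma/\Delta$ refines the blocks and enlarges $U$. It thereby determines a base of $\Gamma$, whose linear forms are the preimages of its own.

A base can be recognized from its linear forms. The proof is an elementary case of the principle that a Leray filtration is the weight filtration of a class that is ample on the base \cite{dCM}.

\begin{lem}\label{lefschetz}
Let $\phi:R^\Gamma\to R^{\Gamma'}$ be an isomorphism, and let $\Delta,\Delta'$ be bases of $\Gamma,\Gamma'$. Suppose that $\phi(R_1^\Delta\otimes\Qq)=R_1^{\Delta'}\otimes\Qq$.

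Then $\phi(R^\Delta)=R^{\Delta'}$.
\end{lem}

\begin{proof}
Both subrings are direct summands, so we may work over $\Qq$. The hard Lefschetz property is a nonempty Zariski open condition. Choose $\omega\in R_1^\Delta$ that has it on $R^\Delta$, and such that $\phi(\omega)$ has it on $R^{\Delta'}$. It suffices to recover $R^\Delta$ from the pair $(R^\Gamma,\omega)$.

The top degree $D$ of $R^\Delta$ is the largest exponent with $\omega^D\ne0$. As a $\Qq[\omega]$-module, $R^\Delta$ is generated by the kernels of $\omega^{D-2i+1}$ on $R^\Delta_i$, for $i\le D/2$. Each of these is also the kernel of $\omega^{D-2i+1}$ on all of $R^\Gamma_i$. Indeed, expand an element of the latter kernel in a homogeneous $R^\Delta$-basis. The coefficient of a basis element other than $1$ has degree less than $i$, and $\omega^{D-2i+1}$ is injective on $R^\Delta$ in those degrees.
\end{proof}

Call $\phi$ \emph{decomposable} if $\phi(R^\Delta)=R^{\Delta'}$ for some bases with $\Delta\ne\emptyset,\Gamma$, and \emph{indecomposable} otherwise.

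\section{Two families of isomorphisms}\label{families}

The first family is the expected one. Choose an isomorphism of networks $e\mapsto e'$ from $\Gamma$ to $\Gamma'$, and a sign $\sigma_K$ for each component $K$ of $\Gamma$. The associated \emph{signed relabeling} sends $c_i(E_e)$ to $\sigma_K^i\,c_i(E_{e'})$ for $e$ in $K$. It is induced by a diffeomorphism, since complex conjugation of the factor $X_K$ changes the sign $\sigma_K$.

For the second family, let $\Bl_h$ be the network
$$
\{h-1\}\xrightarrow{\ 1\ }\{1,1\},
$$
whose manifold is the blow-up of $\Pp^h$ at a point. Let $\alpha,\beta$ be the first Chern classes of the outputs of its second node. Then
$$
R^{\Bl_h}=\Zz[\alpha,\beta]/(\alpha\beta,\ \alpha^h+\beta^h).
$$
We write $x=\alpha+\beta$, which is the class of the arrow, and $y=\alpha-\beta$. When $h$ is even, $\beta\mapsto-\beta$ is an automorphism that exchanges $x$ and $y$.

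This automorphism extends to larger networks. A \emph{cap} of $\Gamma$ is a base $\Gamma|_{\{s,v\}}\cong\Bl_h$, with source $s$ and with $h$ even, such that the output $o$ of $s$ not leading to $v$ satisfies one of the following conditions in $\Gamma$:
\begin{enumerate}
\item[(C1)] $o$ is a leaf;
\item[(C2)] $h=2$, and $o$ is the only input of a node $w$ of rank two whose outputs are both leaves.
\end{enumerate}
Label the classes of the outputs of $v$ by $\alpha,\beta$ in either order. The corresponding \emph{flip} fixes the Chern classes on the side of $\alpha$ and in the other components of $\Gamma$, and multiplies each $c_i$ on the side of $\beta$ by $(-1)^i$. It sends $x$ to $y$, and hence $c_i(E_o)=(-x)^i$ to $(-y)^i$. In case (C2), it sends $x_p$ to $x_p+\beta$ for both outputs $p$ of $w$. This preserves the relations \eqref{relations}; at $w$ one uses $x\beta=\beta^2$. So a flip is an involution of $R^\Gamma$.

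The class $y$ is the exceptional nilpotent linear form of \cite[Theorem 5.1]{DMR}, and a flip with $h=2$ appears in \cite[\S6]{DMR}. For $\Gamma=\Bl_h$, the next statement is a special case of \cite{CP}.

\begin{prop}\label{flip}
Every flip is induced by a diffeomorphism of $X_\Gamma$.
\end{prop}

\begin{proof}
A point of $X_{\Bl_h}$ is a line $L\subset\Cc^h$ together with a line in $L\oplus\Cc$. Parametrize these by $(z,\vartheta)\in S^{2h-1}\times[0,\pi/2]$, the two lines being spanned by $z$ and by $(z\cos\vartheta,\sin\vartheta)$. The parametrization is a diffeomorphism for $0<\vartheta<\pi/2$, and it collapses each end to a copy of $\Pp^{h-1}$. The class $\alpha$ restricts to a generator at the end $\vartheta=0$ and vanishes at the other end. For $\beta$ it is the reverse.

Since $h$ is even, there is a smooth path $g_\vartheta$ in $SO(2h)$ that equals the identity near $0$ and complex conjugation near $\pi/2$. Then $g(z,\vartheta)=(g_\vartheta z,\vartheta)$ defines a diffeomorphism of $X_{\Bl_h}$, with $g^*\alpha=\alpha$ and $g^*\beta=-\beta$.

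Now $X_\Gamma$ is a fiber product over $X_{\Bl_h}$. Apart from the other components of $\Gamma$, there is one factor for each of the sides of $\alpha$ and $\beta$, and in case (C2) a factor $\Pp(E_o\oplus\Cc)$. The first two factors are bundles associated with the Hermitian line bundles $E_\alpha$ and $E_\beta$. Line bundles are classified by $c_1$, so $g$ lifts to a linear isometry of $E_\alpha$ and to an antilinear isometry of $E_\beta$. Together with conjugation of the supplies on the side of $\beta$, these lift $g$ to the first two factors.

In case (C2), the rank two bundles $g^*(E_o\oplus\Cc)$ and $(E_o\oplus\Cc)\otimes E_\beta$ both have total Chern class $1-y$. They are isomorphic because $X_{\Bl_2}$ has real dimension four. This lifts $g$ to the third factor. The resulting diffeomorphism acts on Chern classes as the flip does.
\end{proof}

Call an isomorphism \emph{standard} if it has the form $\tau\theta_1\cdots\theta_m$, where $\tau$ is a signed relabeling and the $\theta_i$ are flips whose caps have distinct sources. The rest of the paper proves the following.

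\begin{thm}\label{standard}
For reduced networks $\Gamma$ and $\Gamma'$, every isomorphism $R^\Gamma\to R^{\Gamma'}$ is standard. In particular, if one exists, then $\Gamma\cong\Gamma'$.
\end{thm}

\section{Roots of unity and the cohomology of $G/B$}\label{GB}

The cohomology of the complete flag manifold of $\Cc^h$ is the quotient of $\Zz[z_1,\dots,z_h]$ by the elementary symmetric polynomials $e_1,\dots,e_h$. All of these but the last vanish on the set $\Omega$ of orderings $z=(z_1,\dots,z_h)$ of the $h$th roots of unity. In this section we study the divisors of $t^h\pm1$ that depend polynomially on $z\in\Omega$.

Fix $h\ge3$, an integer $1\le r\le h/2$, and $\eta=\pm1$. Define a family $\EE$ of $r$-subsets of the regular polygon $\{\xi:\xi^h=\eta\}$ as follows. For $r=1$ it consists of all singletons. For $r=2$ it consists of the pairs of adjacent vertices. For $r\ge3$ it consists of the subsets that are not preserved by any reflection of the circle. The family is never empty. Indeed, for $r\ge3$ take the vertices numbered $0,1,\dots,r-2,r$. A reflection preserving them would reverse both the unique gap of length $2$ and the unique gap of length $h-r$, and so would send $r$ to both $r-2$ and $0$.

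\begin{thm}\label{divisors}
Let $f(t)=t^r-\gamma_1t^{r-1}+\dots\pm\gamma_r$, where $\gamma_j\in\Zz[z_1,\dots,z_h]$ is homogeneous of degree $j$. Suppose that $f$ divides $t^h-\eta$ at every $z\in\Omega$, and let $\Lambda(z)$ be its set of roots.

Then one of the following holds.
\begin{enumerate}
\item[(a)] On $\Omega$ we have $\gamma_1=\varepsilon\sum_{i\in I}z_i$, where $|I|=r$ and $\varepsilon=\pm1$, with $\varepsilon=\eta$ if $h$ is odd. The proportion of $z\in\Omega$ with $\Lambda(z)\in\EE$ is $|\EE|/\binom hr$.
\item[(b)] $\Lambda(z)\notin\EE$ for all $z\in\Omega$.
\end{enumerate}
\end{thm}

We first prove two lemmas. A function on $\Omega$ has \emph{degree at most $j$} if it is the restriction of a complex polynomial of degree at most $j$. It is \emph{multi-affine} if it is a linear combination of squarefree monomials.

\begin{lem}\label{multiaffine}
Suppose that a function $F$ on $\Omega$ has degree at most $j$, and that its complex conjugate has degree at most $h-j$.

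Then $F$ is multi-affine.
\end{lem}

\begin{proof}
For $\sigma\in\Sym_h$ with descent set $D(\sigma)$, let
$$
m_\sigma=\prod_{i\in D(\sigma)}z_{\sigma(1)}\cdots z_{\sigma(i)},\qquad
m^*_\sigma=\prod_{i\in D(\sigma)}z_{\sigma(i+1)}\cdots z_{\sigma(h)}.
$$
The descent monomials $m_\sigma$ are a basis of $\Cc[z]/(e_1,\dots,e_h)$ \cite{GS}. Since the $e_i$ are constant on $\Omega$, every function of degree at most $j$ is a combination of the $m_\sigma$ of degree at most $j$. Since $|\Omega|=h!$, the $m_\sigma$ are a basis of the functions on $\Omega$. The $m_\sigma^*$ are the descent monomials in the reversed variables, so they have the same two properties.

On $\Omega$ we have $\overline{m_\sigma}=\pm m_\sigma^*$. So if $m_\sigma$ occurs in $F$, then
$$
h\,|D(\sigma)|=\deg m_\sigma+\deg m^*_\sigma\le j+(h-j).
$$
Thus $\sigma$ has at most one descent, and $m_\sigma$ is squarefree.
\end{proof}

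\begin{lem}\label{boolean}
Let $h\ge5$, and let $F:\Omega\to\{0,1\}$ be multi-affine.

Then either $F$ depends on only one coordinate $z_i$, or there are a root of unity $\zeta$ and a set $I$ such that $F$ is the indicator function of the condition $\zeta\in\{z_i:i\in I\}$.
\end{lem}

\begin{proof}
Let $\Sym_h$ permute the coordinates. Then
$$
(1-(12))(1-(34))F=(z_1-z_2)(z_3-z_4)\,G(z_5,\dots,z_h)
$$
with $G$ multi-affine, and the left side takes values in $\{0,\pm1,\pm2\}$. We claim that $G$ vanishes on $\Omega$.

Suppose that $G(z_5,\dots,z_h)\ne0$, and let $a,b,c,d$ be the four remaining roots of unity. They may be placed in the first four positions in any order. So multiplication by $G$ turns each of the three terms of the identity
$$
(a-b)(c-d)+(a-d)(b-c)=(a-c)(b-d)
$$
into $\pm1$ or $\pm2$. Hence the cross-ratio of $a,b,c,d$ is $-1$, $2$ or $1/2$. That is, the quadruple is harmonic.

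Five distinct points on a circle contain at most three harmonic quadruples. Indeed, any four of the quadruples share a point. Sending it to $\infty$ by a M\"obius transformation would give four distinct real numbers of which every three form an arithmetic progression, and this is impossible. So when $z_6,\dots,z_h$ are fixed, $G$ vanishes for at least two of the five possible values of $z_5$. As $G$ is affine in $z_5$, the claim follows.

The same argument shows that $(1-\tau)(1-\tau')F=0$ for any disjoint transpositions $\tau,\tau'$. By Young's rule, every irreducible representation of $\Sym_h$ other than $(h)$ and $(h-1,1)$ contains a nonzero vector on which $\tau$ and $\tau'$ both act by $-1$. So $F$ lies in the sum of these two isotypic components, which is spanned by the indicators of the sets $\{z:z_i=\zeta\}$. By the degree one theorem of Ellis, Friedgut and Pilpel \cite{EFP}, a $\{0,1\}$-valued function in this span is the indicator of a disjoint union of such sets. Pairwise disjoint sets of this form all have the same $i$, or all have the same $\zeta$.
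\end{proof}

\begin{proof}[Proof of Theorem~\ref{divisors}]
Write $\gamma_1=\sum k_iz_i$. Its restriction to $\Omega$ determines the integers $k_i$ up to a common additive constant.

\smallskip\noindent{\sf Case 1:} $r=1$.
The average of $|\gamma_1|^2$ over $\Omega$ is $\sum_{i<j}(k_i-k_j)^2/(h-1)$, and it must equal $1$. A nonconstant vector has at least $h-1$ pairs of unequal entries, with equality only if all entries but one agree. Hence $\gamma_1=\varepsilon z_i$ on $\Omega$, with $\varepsilon=\pm1$ and $\varepsilon^h=\eta$. So (a) holds.

\smallskip\noindent{\sf Case 2:} $r=2$ and $h=4$.
Here $|\gamma_1|^2$ equals $2$ if $\Lambda(z)\in\EE$, and $0$ otherwise. So $(k_a-k_b)^2+(k_c-k_d)^2\in\{0,2\}$ whenever $\{a,b,c,d\}=\{1,2,3,4\}$. If all $k_i$ are equal, then (b) holds. Otherwise they take two consecutive values, twice each. Then $\gamma_1=z_a+z_b$ for some $a\ne b$, which is nonzero on two thirds of $\Omega$. So (a) holds.

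\smallskip\noindent{\sf Case 3:} $r\ge2$ and $h\ge5$.
The power sum $p_j(z)=\sum_{a\in\Lambda(z)}a^j$ is a polynomial of degree $j$, and $\overline{p_j}=\eta\,p_{h-j}$ on $\Omega$ for $0\le j\le h$. By Lemma~\ref{multiaffine}, these functions are multi-affine. Fix $\xi$ with $\xi^h=\eta$. The indicator of the condition $\xi\in\Lambda(z)$ is
$$
F=\frac1h\sum_{j=0}^{h-1}\xi^{-j}p_j,
$$
so Lemma~\ref{boolean} applies to it. By homogeneity, $\Lambda(\omega z)=\omega\Lambda(z)$ whenever $\omega^h=1$. Thus $F$ determines $\Lambda$.

Suppose that $F$ is the indicator of $\zeta\in\{z_i:i\in I\}$. Then $\Lambda(z)=\varepsilon\{z_i:i\in I\}$, where $\varepsilon=\xi/\zeta$ and $\varepsilon^h=\eta$. The number $\varepsilon$ is a difference of two of the $k_i$, so it is $\pm1$. Hence (a) holds.

Suppose instead that $F$ depends only on $z_i$. Then $\Lambda(z)=z_i\Lambda_0$ for a fixed set $\Lambda_0$. Since $f$ has real coefficients, $\overline{\Lambda_0}=\Lambda_0$, so every $\Lambda(z)$ is preserved by a reflection. This gives (b) for $r\ge3$. Also $\gamma_1$ is an integer multiple of $z_i$, whereas the sum of two adjacent vertices has modulus $2\cos(\pi/h)$, strictly between $1$ and $2$. This gives (b) for $r=2$.
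\end{proof}

\section{Roots of unity and the cohomology of $X_\Gamma$}\label{general}

Throughout this section, $\Gamma$ is nonempty and $\phi:R^\Gamma\to R^{\Gamma'}$ is an isomorphism. Let $h$ be the largest rank of a node of $\Gamma$, and call the nodes of rank $h$ the \emph{top nodes}. By Proposition~\ref{presentation}, $h$ is the largest order of a root of unity at which the Poincar\'e polynomial vanishes. So $\Gamma'$ has the same $h$.

Let $\widetilde R^\Gamma$ be the ring obtained by omitting the relations of degree $h$ from \eqref{relations}. In this ring,
\begin{equation}\label{deformed}
g_v(t):=\prod_{e\in\out(v)}f_e(t)=t^{a_v}\prod_{e\in\inp(v)}f_e(t)-q_v,
\end{equation}
where $q_v$ has degree $h$ for a top node and is zero otherwise. The ring is built from the polynomial ring on the $q_v$ of the top nodes by successively adjoining universal factorizations of monic polynomials. It is therefore free of finite rank over that polynomial ring. In particular, these $q_v$ are a $\Zz$-basis of the kernel of $\widetilde R_h^\Gamma\to R_h^\Gamma$.

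All generators and relations of $\widetilde R^\Gamma$ have degree less than $h$, and in those degrees it agrees with $R^\Gamma$. Hence $\phi$ lifts uniquely to an isomorphism $\widetilde R^\Gamma\to\widetilde R^{\Gamma'}$, which we also call $\phi$. It carries the lattice spanned by the $q_v$ onto the corresponding lattice for $\Gamma'$.

A \emph{point} is a ring homomorphism $\widetilde R^\Gamma\to\Cc$. To give one, choose the values $q_v$. Then take the nodes in topological order, and distribute the roots of each $g_v$ among the outputs of $v$.

Call $\Gamma$ \emph{rooted} if it has a single top node $s$, and every node can be reached from $s$ by a directed path. In that case every node $v\ne s$ has exactly one input, and hence $a_v\ge1$.

\begin{prop}\label{rooted}
If $h\ge3$ and $\phi$ is indecomposable, then $\Gamma$ and $\Gamma'$ are rooted.
\end{prop}

\begin{proof}
Fix complex values $q=(q_v)$. Let $U$ be the set of nodes that cannot be reached from a node with $q_v\ne0$, allowing paths of length zero. We claim that the linear forms vanishing at all points over $q$ are exactly those of the base $\Gamma|_U$. The forms of this base do vanish, since $f_e=t^{r_e}$ for every output of a node of $U$.

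We first show by induction that each $v\notin U$ is \emph{active}, meaning that $g_v$ has two distinct roots at some point over $q$. If all inputs of $v$ come from $U$, then $g_v=t^h-q_v$ with $q_v\ne0$, so $v$ is active. Otherwise $v$ has an input $e$ from an active node $u$. Distribute the roots of $g_u$ in two ways, which differ by exchanging a root assigned to $e$ with a different root assigned to another output. Since $\Gamma$ is a forest, the other inputs of $v$ can be kept fixed. We get two points at which the polynomials $g_v+q_v$ are different, but share all of their roots except one.

Suppose that $g_v$ is a power of a linear polynomial at both points. If $q_v=0$, the two polynomials have no common root, which is a contradiction. If $q_v\ne0$, two different translates of a regular $h$-gon share $h-1$ vertices. For $h\ge4$ this is impossible, because three vertices determine the center. For $h=3$ it is impossible because the six vectors joining two vertices of the triangle are distinct. So $v$ is active.

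Now add the nodes outside $U$ one at a time, in topological order, to obtain a chain of bases. A linear form that does not belong to $\Gamma|_U$ first appears when some node $v$ is added. It can be written as $\ell_0+\sum_{e\in\out(v)}\ell_ex_e$, where $\ell_0$ belongs to the previous base and the coefficients $\ell_e$ are not all equal. Exchanging two distinct roots of $g_v$ between outputs with different coefficients changes its value. This proves the claim.

Let $s$ be any top node. Take $q_s=1$, and $q_v=0$ for $v\ne s$. Under $\phi$ this corresponds to a choice of values for $\Gamma'$. By the claim for both networks and Lemma~\ref{lefschetz}, $\phi$ carries the ring of $\Gamma|_U$ to the ring of a base of $\Gamma'$. Since $s\notin U$, indecomposability forces $U=\emptyset$. So every node can be reached from every top node, and $\Gamma$ is rooted. The same argument applies to $\phi^{-1}$.
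\end{proof}

\begin{prop}\label{bottom}
Let $h\ge3$, and let $\Gamma,\Gamma'$ be rooted at $s,s'$. Choose a nonempty set $J'\subset\out(s')$ of total rank $r\le h/2$, and put $\ell=\phi^{-1}\bigl(\sum_{e\in J'}x_e\bigr)$.

Then one of the following holds.
\begin{enumerate}
\item[(1)] $\ell=\pm\sum_{e\in J}x_e$ for a nonempty proper subset $J\subset\out(s)$.
\item[(2)] $r=1$ and $h$ is even. There is an arrow of rank one from $s$ to a node $v$ of rank two, and $\ell$ is the difference of the first Chern classes of the two outputs of $v$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\phi(q_s)=\eta q_{s'}$ with $\eta=\pm1$. So $f=\phi^{-1}\bigl(\prod_{e\in J'}f_e\bigr)$ divides $t^h-\eta q_s$ in $\widetilde R^\Gamma[t]$.

Place $a_v$ labeled particles at each node $v$, those at $s$ being labeled $1,\dots,h$. A \emph{routing} $\rho$ sends each particle along a directed path to a leaf, so that each edge $e$ carries $r_e$ particles. Routings are built node by node, and any choices that do not overfill an edge can be completed. Give particle $i$ of $s$ the value $z_i$, and give all other particles the value $0$. Let the roots of $f_e$ be the values carried by $e$. For each $z\in\Omega$, this defines a point $(\rho,z)$ with $q_s=1$. For fixed $\rho$, the polynomial $f$ then satisfies the hypotheses of Theorem~\ref{divisors}. Denote its set of roots by $\Lambda(\rho,z)$.

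\smallskip\noindent{\sf Step 1:} \emph{every routing satisfies alternative} (a).

The trace of an element of a universal factorization algebra is the sum of its values over all distributions of the labeled roots. By transitivity, the trace of an element of $\widetilde R^\Gamma/(q_s-1)$ is the sum over $\rho$ of its values at $(\rho,z)$, for any fixed $z$. The same formula holds for $\widetilde R^{\Gamma'}/(q_{s'}-\eta)$, using the roots of $t^h-\eta$. There, by symmetry, each $r$-subset of these roots passes through $J'$ equally often.

Now $\phi$ preserves traces, and every function of $\Lambda$ is a polynomial in the coefficients of $f$. It follows that $\Lambda(\rho,z)$ is uniformly distributed over the $r$-subsets when $(\rho,z)$ is chosen uniformly. So it lies in $\EE$ with probability $|\EE|/\binom hr>0$. Conditioned on a routing of type (a), the probability is this same number. Conditioned on a routing of type (b), it is zero. Hence type (b) does not occur.

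Write $\ell=\sum_p\ell_px_p$ in leaf coordinates. Let $k^\rho\in\Zz^h$ list the coefficients $\ell_p$ at the destinations of the particles $1,\dots,h$. We have shown that
\begin{equation}\label{twovalued}
k^\rho=\text{constant}+\varepsilon\,\mathbf 1_I,\qquad |I|=r,\quad\varepsilon=\pm1,\quad\varepsilon=\eta\text{ if $h$ is odd},
\end{equation}
where the constant, $I$ and $\varepsilon$ may depend on $\rho$.

\smallskip\noindent{\sf Step 2:} \emph{comparing routings.}

Call the side of an output of $s$ a \emph{branch}. If $\ell_p$ is constant on each branch, then \eqref{twovalued} gives (1). So suppose that $p,p'$ are leaves in one branch with $\ell_p\ne\ell_{p'}$. Let $v\ne s$ be the last node common to the paths from $s$ to $p$ and to $p'$. Choose any $\rho$ that sends particle $1$ to $p$, and sends a particle starting at $v$ to $p'$. Exchange the paths of these two particles beyond $v$, obtaining $\rho'$. Then $k^\rho$ and $k^{\rho'}$ differ exactly in their first entries.

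Suppose that the other $h-1$ entries are not all equal. Then both vectors take the same two values, and the multiplicities of the larger value differ by one. This multiplicity is $r$ when $\varepsilon=1$, and $h-r$ when $\varepsilon=-1$. So $h=2r+1$ and the two signs differ, contrary to \eqref{twovalued}.

Hence the other entries have a common value $c$. It follows that $r=1$ and $\{\ell_p,\ell_{p'}\}=\{c+1,c-1\}$. The two signs differ, so $h$ is even. Normalize the coordinates so that $c=0$.

This argument shows that any two unequal coefficients on our branch differ by $2$. So all of them are $\pm1$. The particles $2,\dots,h$ end at leaves with coefficient $0$, so they do not enter this branch, and its first arrow has rank one. Finally, $\rho$ could have sent one of these particles to any prescribed leaf of another branch. So the coefficients on all other branches are $0$.

\smallskip\noindent{\sf Step 3:} \emph{the node $v$ is the head of an output of $s$, and $a_v=1$.}

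If not, there is a routing in which two particles that do not start at $s$ are both present at $v$, and go on to $p$ and $p'$. On the edges beyond $v$, change their values from $0$ to $\delta$ and $-\delta$, where $\delta^2=0$. Since $(t-\delta)(t+\delta)=t^2$, the equations \eqref{deformed} still hold. For $z\in\Omega$ we obtain a homomorphism $\widetilde R^\Gamma\to\Cc[\delta]/(\delta^2)$ with $q_s\mapsto1$ and $\ell\mapsto\xi\pm2\delta$, for some $\xi\in\Cc$. But $r=1$ gives $\ell^h=\eta q_s$, and $(\xi\pm2\delta)^h=\eta$ is impossible.

So $v$ is the first node of the branch, and it has rank two. This holds for every pair $p,p'$ in the branch with unequal coefficients. Therefore $\ell_p=1$ on the side of one output of $v$, and $\ell_p=-1$ on the side of the other. This is (2).
\end{proof}

\section{The indecomposable case}\label{indec}

We can now list the isomorphisms that respect no fibration. Primed symbols refer to $\Gamma'$.

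\begin{thm}\label{indecomposable}
Let $\Gamma$ be nonempty, and let $\phi:R^\Gamma\to R^{\Gamma'}$ be indecomposable.

Then either $X_\Gamma$ and $X_{\Gamma'}$ are Grassmannians, or $\Gamma\cong\Gamma'\cong\Bl_h$ with $h$ even, and $\phi(x)=\pm y'$ and $\phi(y)=\pm x'$.
\end{thm}

\begin{proof}
If $R_1^\Gamma$ has rank one, the first alternative holds by \eqref{coordinates}. Assume that the rank is at least two. By Lemma~\ref{lefschetz}, $\phi$ cannot match the linear forms of a Grassmannian base of $\Gamma$ with those of a Grassmannian base of $\Gamma'$. It suffices to find bases $\Bl_h$ of both networks, with $h$ even, for which $\phi(x)=\pm y'$ and $\phi(y)=\pm x'$. Indeed, $x$ and $y$ span $R_1^{\Bl_h}\otimes\Qq$. So Lemma~\ref{lefschetz} and indecomposability then force these bases to be the whole networks.

\smallskip\noindent{\sf Case I.} $h\ge3$.

Both networks are rooted, by Proposition~\ref{rooted}. Alternative (1) of Proposition~\ref{bottom} is excluded, so (2) holds for every choice of $J'$. Thus $h\ge4$ is even, and every nonempty proper subset of $\out(s')$ has total rank $1$ or $h-1$. It follows that $s'$ has exactly two outputs, of ranks $1$ and $h-1$. By symmetry, so does $s$. Alternative (2), applied to $\phi$ and to $\phi^{-1}$, now gives the required bases.

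\smallskip\noindent{\sf Case II.} $h=2$.

Here $X_\Gamma$ is a Bott manifold. As in \cite{CM}, we look at the linear forms of square zero. Let $y_v$ be the difference of the classes of the two outputs of $v$. The $y_v$ are a basis of $R_1^\Gamma\otimes\Qq$. We have $y_v^2=m_v^2$, where $m_v$ is $0$, $x_e$ or $x_e-x_{e^*}$ according as $v$ has no input, one input $e$, or two inputs $e,e^*$.

Write a nonzero linear form as $ay_v+\nu$, where $a\ne0$ and $\nu$ involves only nodes before $v$ in a topological order. Its square is $(a^2m_v^2+\nu^2)+2a\nu y_v$, which vanishes exactly when $\nu=0$ and $m_v^2=0$. Distinct inputs of a node are leaves of distinct components of the base formed by the earlier nodes. So $m_v^2\ne0$ if $v$ has two inputs. If $v$ has one input $e$, with tail $u$, then $2x_e=\pm y_u+\sum_{e^*\in\inp(u)}x_{e^*}$. By the same criterion, $x_e^2=0$ exactly when $u$ is a source.

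Thus, up to sign, the primitive integral linear forms of square zero are of two kinds. There are the classes $x_s:=y_s/2$, for sources $s$. There are also the classes $y_v$, where $v$ has a single input and it comes from a source $s$; in this case $y_v\equiv x_s\pmod2$. The classes $x_s$ of different sources are distinct modulo $2$, since they form a basis of a direct summand.

By our first observation, $\phi$ never matches two classes of the first kind. Choose a source $s'$ of $\Gamma'$. Then $\phi(y_v)=\pm x_{s'}$ for some $v$ fed by a source $s$. Likewise, $\phi(x_s)=\pm y_{v'}$ for some $v'$ fed by a source of $\Gamma'$. Reducing modulo $2$ shows that this source is $s'$. The required bases are $\Gamma|_{\{s,v\}}$ and $\Gamma'|_{\{s',v'\}}$.
\end{proof}

For Grassmannians we will use a theorem of Hoffman. Let $S$ and $Q$ be the tautological subbundle and quotient bundle.

\begin{thm}[{\cite[Theorem 1.1]{Hoffman}}]\label{hoffman}
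Let $\psi$ be a graded endomorphism of $H^*(\Gr(r,n);\Qq)$ that is nonzero on $H^2$. Then for some $m\in\Qq$, either $\psi(c_i(S))=m^ic_i(S)$ for all $i$, or $n=2r$ and $\psi(c_i(S))=m^ic_i(Q)$ for all $i$.
\end{thm}

\section{The decomposable case}\label{dec}

We now prove Theorem~\ref{standard}, by induction on the rank of $R_1^\Gamma$. The empty network is the trivial first case. Given $\phi$, choose bases $\Delta\ne\Gamma$ and $\Delta'$ with $\phi(R^\Delta)=R^{\Delta'}$, and with the rank of $R_1^\Delta$ as large as possible. We allow $\Delta=\emptyset$. Put
$$
R=R^\Gamma,\qquad A=R^\Delta,\qquad A'=R^{\Delta'}.
$$
By induction, $\phi|_A$ is standard. By maximality and Lemma~\ref{lefschetz}, the induced isomorphism $\bar\phi:R^{\Gamma/\Delta}\to R^{\Gamma'/\Delta'}$ is indecomposable. So Theorem~\ref{indecomposable} applies to it.

Call a leaf of $\Delta$ a \emph{feeder} if it is not a leaf of $\Gamma$. Thus a feeder is either a block of size at least two, or an arrow of $\Gamma$ whose head is outside $\Delta$. The network $\Gamma/\Delta$ is connected and $\Gamma$ is a forest. Hence each component of $\Delta$ contains at most one feeder. In particular, the first Chern classes of the feeders are linearly independent.

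\begin{lem}\label{blowup}
If $\bar\phi$ is of the second kind in Theorem~\ref{indecomposable}, then $\phi$ is standard.
\end{lem}

\begin{proof}
Let $\Gamma/\Delta\cong\Bl_h$. Over $X_\Delta$, the first node of the fiber chooses a line, with class $x$, in a bundle $E$ of rank $h$. The second node decomposes the sum of this line and a line bundle $M$. Both $E$ and $M$ are sums of feeders and trivial bundles. Put $m=c_1(M)$, let $f_E$ be defined like the $f_e$, and let $y$ be the difference of the classes of the two outputs of the second node. Then
$$
R\otimes\Qq=(A\otimes\Qq)[x,y]/\bigl(f_E(x),\ y^2-(x-m)^2\bigr).
$$
This has the basis $x^i,x^iy$, for $0\le i<h$, over $A\otimes\Qq$.

We have $\phi(y-b)=\pm x'$ for some $b\in A_1$. So $y$ is a root of a monic polynomial $P\in A[t]$ of degree $h$. Write any such polynomial as $P(t)=P_0(t^2)+tP_1(t^2)$. Since $h$ is even, expanding $P(y)=0$ in the basis gives
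$$
P_1=0,\qquad f_E(t)=P_0\bigl((t-m)^2\bigr).
$$
Hence $c_1(E)=hm$. By linear independence there are no feeders, and $\Gamma=\Delta\sqcup\Bl_h$. Similarly, $\Gamma'=\Delta'\sqcup\Bl_h$.

Now $(x')^h=0$, so we may take $P=(t-b)^h$. Then $P_1=0$ gives $b=0$, so $\phi(y)=\pm x'$. By symmetry, $\phi(x)=\pm y'$. Therefore $\phi$ is the tensor product of $\phi|_A$ with an isomorphism between two copies of $R^{\Bl_h}$. The latter is a flip followed by a signed relabeling.
\end{proof}

We may now assume that both fibers are Grassmannians. Comparing Poincar\'e polynomials shows that both are $\Gr(r,n)$, for the same $n$ and the same $r\le n/2$. So $X_\Gamma$ is the bundle of rank $r$ subspaces $S$ of a rank $n$ bundle $E$ on $X_\Delta$, where $E$ is the sum of the feeders and a trivial bundle. Note that $\Gamma$ is determined by $\Delta$, the feeders, $r$ and $n$. By Theorem~\ref{hoffman}, after exchanging $S'$ with its complement if necessary, there is a sign $\varepsilon$ such that
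$$
\bar\phi(c_i(S))=\varepsilon^ic_i(S')\qquad\text{for all }i.
$$
When $n=2$, this exchange changes $\varepsilon$, so either sign may be used.

Working with rational coefficients, put
$$
\mu=c_1(E)/n,\qquad u=c_1(S)-r\mu,\qquad \kappa=\sum_\xi(\xi-\mu)^2,
$$
where $\xi$ runs over the Chern roots of $E$.

\begin{lem}\label{classes}
We have $\phi(u)=\varepsilon u'$, and
\begin{equation}\label{invariants}
\phi(c_1(E))\equiv\varepsilon\,c_1(E')\pmod{nA'_1},\qquad \phi(\kappa)=\kappa'.
\end{equation}
\end{lem}

\begin{proof}
Let $d=r(n-r)$, and let $\pi_*:R\to A$ be integration along the fiber. Up to a scalar, it is the only $A$-linear map of degree $-d$. So $\phi$ intertwines $\pi_*$ and $\pi'_*$ up to a scalar.

Let $w=\sum(\xi-\mu)^2$, summed over the Chern roots of $S$. The classes $u$ and $w$ do not change when $E$ is tensored with a line bundle. So $\pi_*$ sends each polynomial in $u,w$ to a universal symmetric polynomial in the differences $\xi-\mu$ for $E$. Such a polynomial is zero in degree one, and is a multiple of $\kappa$ in degree two. Thus
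$$
\pi_*(u^d)=C_0,\qquad\pi_*(u^{d+1})=\pi_*(u^{d-1}w)=0,\qquad\pi_*(u^{d+2})=C_2\kappa,
$$
where $C_0$ and $C_2$ depend only on $r$ and $n$. Here $\pm C_0$ is the degree of the Grassmannian. Also $C_2\ne0$. To see this, represent $u$ equivariantly by the invariant K\"ahler form plus its moment map, up to sign. The value of $\pi_*(u^{d+2})$ at a traceless Hermitian matrix $H$ is then a nonzero multiple of the average of $\operatorname{tr}(H\Pi)^2$ over the orthogonal projections $\Pi$ of rank $r$. This average is positive for $H\ne0$.

Write $\phi(u)=\varepsilon u'+a$, with $a\in A_1'\otimes\Qq$. The vanishing of $\pi_*(u^{d+1})$ on both sides gives $a=0$. Comparing the ratios $\pi_*(u^{d+2})/\pi_*(u^d)$ then gives $\phi(\kappa)=\kappa'$. In the same way, the vanishing of $\pi_*(u^{d-1}w)$ gives $\phi(w)\equiv w'$ modulo $A_2'\otimes\Qq$.

It remains to show that $b=\phi(\mu)-\varepsilon\mu'$ is integral. The class $rb=\phi(c_1(S))-\varepsilon c_1(S')$ is integral, which settles the case $r=1$. For $r\ge2$ we have
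$$
c_2(S)=\tfrac12(u^2-w)+(r-1)\mu u+\tbinom r2\mu^2,
$$
and therefore
$$
\phi(c_2(S))-c_2(S')\equiv\varepsilon(r-1)\,b\,c_1(S')\pmod{A_2'\otimes\Qq}.
$$
Since $1$ and $c_1(S')$ are part of an $A'$-basis of $R^{\Gamma'}$, the class $(r-1)b$ is integral. Hence so is $b$.
\end{proof}

Write $\phi|_A=\tau\theta_1\cdots\theta_m$ in standard form, and identify $\Delta'$ with $\Delta$ by the relabeling in $\tau$. Then $\phi|_A$ preserves the tensor factor of each component of $\Delta$.

\begin{lem}\label{extend}
The cap of each $\theta_i$ is also a cap of $\Gamma$.
\end{lem}

\begin{proof}
Use the notation of Section~\ref{families} for this cap, and let $K$ be its component in $\Delta$. The nodes $s,v$, and $w$ if it is present, are disjoint from the corresponding nodes of every other $\theta_j$. If the cap of $\theta_j$ lies in $K$, these nodes therefore lie together on one of its two sides. So each $\theta_j$ with $j\ne i$ acts by a single sign on the first Chern classes of all outputs of $s,v,w$. Hence $\phi(x_p)=\pm\theta_i(x_p)$ for each such output $p$.

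The cap remains a cap in $\Gamma$ unless the feeder in $K$ is $o$, in case (C1), or is an output of $w$, in case (C2). For a feeder $p$ in $K$, the congruence in \eqref{invariants} shows that $\phi(x_p)$ is congruent modulo $n$ either to $0$ or to $\pm x_{p'}$ for a leaf $p'$. So, modulo $n$, all but at most one of its leaf coordinates are equal.

Suppose that $p$ is an output of $w$. Then $\theta_i(x_p)=x_p+\beta$ has coordinate $1$ at $p$ and on the side of $\beta$. It has coordinate $0$ at the other output of $w$ and on the side of $\alpha$. Each value occurs at least twice, which is a contradiction.

Suppose that $p=o$. Then $\theta_i(x_o)=\beta-\alpha$ has coordinates $1$, $-1$ and $0$, so $n=2$. The rank $h-1$ of $o$ is odd and at most $n$, so $h=2$. If there were a second feeder $p^*$, in a component $K^*$, then $\kappa=\frac12(x_o-x_{p^*})^2$. Comparing the terms of $\phi(\kappa)=\kappa'$ in $R_1^K\otimes R_1^{K^*}$ would show that $\beta-\alpha$ is proportional to the class of a leaf, which is false. So $o$ is the only feeder, and the cap satisfies (C2) in $\Gamma$.
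\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{standard}]
Let $\hat\theta_i$ be the flip of $\Gamma$ with the same cap and labeling as $\theta_i$. It preserves $A$. There it acts as $\theta_i$, possibly composed with conjugations of some other components of $\Delta$. These conjugations commute with all flips of $\Delta$. Replace $\phi$ by $\phi\hat\theta_m\cdots\hat\theta_1$. We may then assume that $\phi|_A$ is a signed relabeling, with signs $\sigma_K$, and it suffices to show that $\phi$ is a signed relabeling. Lemma~\ref{classes} applies to the new $\phi$.

We first match the feeders. The class of a leaf is primitive. So by \eqref{invariants}, a component $K$ contains a feeder $p$ for $\Gamma$ if and only if it contains a feeder $p'$ for $\Gamma'$, and then
\begin{equation}\label{feeder}
\sigma_Kx_p\equiv\varepsilon x_{p'}\pmod n.
\end{equation}
If $K$ has at least three leaves, \eqref{coordinates} shows that $p=p'$. Suppose that $K$ has two leaves and $p\ne p'$. Then $x_{p'}=-x_p$ and $\operatorname{ch}_2(E_{p'})=-\operatorname{ch}_2(E_p)$. Restricting $\phi(\kappa)=\kappa'$ to the Grassmannian $X_K$ gives $\operatorname{ch}_2(E_p)=0$. But $2\operatorname{ch}_2(E_p)$ is the difference of the Schubert classes indexed by $(2)$ and $(1,1)$, so it vanishes only if $X_K=\Pp^1$. In that case, exchanging the two leaves in the relabeling and changing $\sigma_K$ describes the same ring map. So we may always assume that $p=p'$.

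We next match the signs. If $n\ge3$, then \eqref{feeder} gives $\sigma_K=\varepsilon$ for every component with a feeder. If $n=2$, there are at most two feeders. When there are two, the mixed term of $\phi(\kappa)=\kappa'$ shows that their components have equal signs. So for $n=2$ we may choose $\varepsilon$ to be the common sign.

It follows that $\phi|_A$ extends to a signed relabeling $\hat\tau:R^\Gamma\to R^{\Gamma'}$ that sends $S$ to $S'$, with sign $\varepsilon$. The automorphism $\psi=\hat\tau^{-1}\phi$ is $A$-linear, fixes $u$, and induces the identity on $\bar R=R/A_+R$. We show that $\psi=1$ by Blanchard's argument \cite{Blanchard}, working over $\Qq$.

If $\psi\ne1$, let $j\ge1$ be maximal such that $(\psi-1)R\subset A_{\ge j}R$. Then $\psi-1$ induces a nonzero map $\bar R\to A_j\otimes\bar R$. One of its components is a nonzero linear map $\partial:\bar R\to\bar R$ of degree $-j$ that commutes with $u$. Let $a\in\bar R_i$ be primitive in the sense of Lefschetz, so that $i\le d/2$ and $u^{d-2i+1}a=0$. Then $u^{d-2i+1}\partial a=0$. Since $\partial a$ has degree less than $i$, the hard Lefschetz theorem for the Grassmannian gives $\partial a=0$. The primitive classes generate $\bar R$ over $\Qq[u]$, so $\partial=0$. This contradiction shows that $\phi=\hat\tau$.
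\end{proof}

Theorem~\ref{main} now follows. Proposition~\ref{model} gives (i)$\implies$(ii), and the implications (ii)$\implies$(iii)$\implies$(iv) hold for any manifolds. Theorem~\ref{standard} gives (iv)$\implies$(i). Together with Proposition~\ref{flip}, it also realizes every ring isomorphism by a diffeomorphism.

\begin{remark}
In Theorem~\ref{main}, condition (iv) makes it enough to assume that one of the two Schubert varieties is smooth. The other then has a palindromic Poincar\'e polynomial, and so does its preimage in the complete flag manifold. In type $A$, this implies smoothness by the theorems of Carrell--Peterson \cite{Carrell} and Deodhar \cite{Deodhar}. Our argument does not compare two singular Schubert varieties, and it does not treat other Lie types.
\end{remark}

\begin{remark}\label{primes}
Develin, Martin and Reiner observed that their classification fails when $2$ is inverted \cite[\S7]{DMR}. Here every prime is needed. For a prime $p$, the network $\{1\}\xrightarrow{\ 1\ }\{1,p-1\}$ has the ring
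$$
\Zz[x,z]/(x^2,\ z^p-xz^{p-1}).
$$
Once $p$ is invertible, the second relation can be written as $(z-x/p)^p=0$. So this Schubert variety and $\Pp^1\times\Pp^{p-1}$ have isomorphic cohomology rings over $\Zz[1/p]$. The network of the first is connected and that of the second is not, so they are not homotopy equivalent.
\end{remark}

\end{document}
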